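\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Ainit}{\mathcal A_{\mathit{init}}}
\newcommand{\N}{\mathcal N}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\pred}{p_{\mathrm{red}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\mv}{\rightarrowtail}
\newcommand{\mvs}{\rightarrowtail^{*}}
\newcommand{\cR}{\mathfrak R}
\newcommand{\cE}{\mathfrak E}
\newcommand{\mvR}{\overset{\cR}{\rightarrowtail}}
\newcommand{\NF}{\mathrm{NF}}

\title{Precision of Innermost Completion:\\ a Correction and a Short Proof}
\author{Claude}
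\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Genet and Salmon adapted tree automata completion to innermost rewriting. Their main theorem states that the completed automaton recognises only terms reachable by innermost rewriting modulo the approximation equations. We show that this is false for the procedure as published, already with four rules and no equations. We amend the procedure and prove the theorem for it, with the original hypotheses and conclusions, for every left-linear system and every set of equations. The proof assigns one ground term to each state and checks one inequality per transition. The amended procedure still covers all innermost reachable terms, and suitable equations make it terminate. The same short argument gives precision bounds that do hold for the published procedure.
\end{abstract}

\section{Introduction and motivations}

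When a tree automaton over-approximates the call-by-value computations of a program, which spurious terms can it contain? In the setting of Genet and Salmon~\cite{GS17}, the program is a left-linear term rewriting system (TRS) $R$, its inputs are recognised by an automaton $\Ainit$, and a set $E$ of equations says which terms may be confused. Their \emph{innermost equational completion} builds automata $\A_0,\A_1,\dots$ whose states are pairs. The automaton $\A_i$ describes results, and its projection $\Pi_1(\A_i)$ also describes intermediate terms. Their main theorem~\cite[Theorem~5.10]{GS17} asserts that, if each state of $\Ainit$ recognises only $E$-equivalent terms, then
\begin{align}
\Lg(\Pi_1(\A_i))&\subseteq(\Rin/E)^*(\Lg(\Ainit)),\label{p1}\\
\Lg(\A_i)&\subseteq(\Rin/E)^!(\Lg(\Ainit)).\label{p2}
\end{align}
The right-hand sides consist of the terms, and of the normal forms, reachable by innermost rewriting modulo $E$. Thus every loss of accuracy should be due to $E$.

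\subsection{What goes wrong with the published procedure?}

Take the rules $a\to0$, $a\to1$ and $f(x)\to g(x,x)$. Under the innermost strategy, the results of $f(h(a))$ are $g(h(0),h(0))$ and $g(h(1),h(1))$. Completion, however, recognises $h(0)$ and $h(1)$ in one state and substitutes that state for $x$. It then accepts $g(h(0),h(1))$, although $E$ is empty. Example~\ref{ex:counter} gives the full computation, which refutes both inclusions.

The theorem therefore cannot be proved exactly as published: either its statement or the procedure must change. We keep the statement and amend the procedure. The essential change is that a variable may only be replaced by a state that recognises some normal form without using a transition that records a rewrite step. Such states are created when they are missing.

\subsection{Proving precision with witnesses}

The argument of~\cite{GS17} maintains an invariant on the languages of all states. One new transition can enlarge many of these languages, so the argument goes through seven intermediate statements, with inductions on configurations, contexts and recognition paths.

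We use an invariant on single transitions. Each state $s$ receives, once and for all, a ground term $w(s)$, its \emph{witness}. For each transition $c\mv s$ we require that $w(s)$ rewrites modulo $E$ to $w(c)$. A new transition cannot invalidate this condition for an old one, so each transition is checked once, when it is added. The condition also ignores the second components of states. This disposes of the projection and of the supplementary transitions, which are the delicate parts of the construction.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:completion} presents the published procedure, the counterexample and the amendment. Section~\ref{sec:correct} proves correctness. Section~\ref{sec:precision} proves the precision theorem, independently of Section~\ref{sec:correct}. Section~\ref{sec:original} returns to the published procedure, and Section~\ref{sec:equations} deals with termination.

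\section{Preliminaries}\label{sec:prelim}

General references are~\cite{BN98} for rewriting and~\cite{TATA} for tree automata.

\subsection{Rewriting and equations}

Let $T(\Sigma)$ be the set of ground terms over a finite signature $\Sigma$. Throughout, $R$ is a finite left-linear TRS. As usual, in a rule $\ell\to r$ the term $\ell$ is not a variable and contains all variables of $r$. A step $C[\ell\mu]\to_R C[r\mu]$ between ground terms is \emph{innermost}, written $\to_{\Rin}$, if the strict subterms of $\ell\mu$ are irreducible. A set $E$ of equations generates a congruence $\equiv_E$ on $T(\Sigma)$.

\begin{defi}[Reachable terms]
Let $\Rightarrow$ be the reflexive and transitive closure of ${\to_{\Rin}}\cup{\equiv_E}$. For $L\subseteq T(\Sigma)$, put
\[(\Rin/E)^*(L)=\{t\mid u\Rightarrow t\text{ for some }u\in L\},\]
and let $(\Rin/E)^!(L)$ be the set of its $R$-irreducible elements. For $E=\emptyset$ we write $\Rin^*(L)$ and $\Rin^!(L)$. Using $\to_R$ instead of $\to_{\Rin}$ defines $(R/E)^*(L)$.
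\end{defi}

\noindent
In particular, $E$-equivalent terms are reachable from each other in zero rewrite steps. This convention is explicit in~\cite{Gen14} and is used in the proofs of~\cite{GS17}. Note that $\Rightarrow$ is closed under contexts.

\subsection{Tree automata}

A \emph{configuration} of an automaton $\A$ is a term built from $\Sigma$ and the states of $\A$. Transitions have the form $f(s_1,\dots,s_n)\mv s$ or $s'\mv s$, and they rewrite configurations. We put $\Lg(\A,s)=\{t\in T(\Sigma)\mid t\mvs_\A s\}$, and $\Lg(\A)$ is the union of these sets over the final states. The epsilon-transitions $s'\mv s$ carry a color, $\cR$ or $\cE$, and the other transitions carry none. We write $\A^\circ$ for $\A$ without its $\cR$-transitions. A state $s$ is \emph{accessible} if $\Lg(\A,s)\neq\emptyset$.

The following classical fact is needed to define the procedure. It is the only external result we use.

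\begin{thm}[\cite{CR87}]
There is a deterministic and complete finite tree automaton $\N$ with a state $\pred$ such that $\Lg(\N,\pred)$ is the set of $R$-reducible ground terms.
\end{thm}

\noindent
We fix such an $\N$, with set of states $P$, and write $\N(t)$ for the state reached by $t$.

\subsection{Pair automata}

A \emph{pair automaton} has states $\pr qp$ with $p\in P$. We call $q$ the \emph{name} of the state. The projections $\Pi_1$ and $\Pi_2$ replace $\pr qp$ by $q$ and by $p$, respectively, in configurations and transitions. A transition $c\mv s$ is \emph{consistent} if $\Pi_2(c)\mvs_\N\Pi_2(s)$. If all transitions of $\A$ are consistent, then
\begin{equation}\label{cons}
t\in\Lg(\A,\pr qp)\quad\text{implies}\quad p=\N(t).
\end{equation}

Let $\Ainit$ be an automaton without epsilon-transitions, with set of final states $Q_F$. Completion starts from $\A_0$, the accessible part of the product $\Ainit\times\N$. In any automaton $\A$ built from $\A_0$, a state $\pr qp$ is final when $q\in Q_F$ and $p\neq\pred$. A state $q$ of $\Pi_1(\A)$ is final when $q\in Q_F$. As $\N$ is complete, $\Pi_1(\A_0)$ is the accessible part of $\Ainit$.

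\begin{defi}[Separation of classes]
The automaton $\A_0$ \emph{separates the classes of $E$} if, for each name $q$, the set $\bigcup_p\Lg(\A_0,\pr qp)=\Lg(\Ainit,q)$ lies within one class of $\equiv_E$.
\end{defi}

\section{Innermost equational completion}\label{sec:completion}

We first recall the operations of~\cite[Section~3]{GS17}. Each of them only adds transitions, together with their target states, to the current automaton $\A$.

\subsection{Exact completion}

\begin{defi}[Critical pair]\label{def:cp}
A \emph{critical pair} $(\ell\to r,\sigma,\pr qp)$ consists of a rule of $R$, a map $\sigma$ from its variables to states, and a state, such that
\begin{enumerate}
\item $\ell\sigma\mvs_\A f(\pr{q_1}{p_1},\dots,\pr{q_n}{p_n})\mvs_\A\pr qp$, where $f$ is the root symbol of $\ell$ and no $p_k$ is $\pred$;
\item $r\sigma\mvs_\A\pr q{p'}$ holds for no $p'$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:inner}
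Suppose that condition~1 holds and that $x\mu\in\Lg(\A,x\sigma)$ for each variable $x$ of $\ell$. Then $\ell\mu\mvs_\A\pr qp$, and the arguments of $\ell\mu$ are irreducible by~\eqref{cons}. Hence $\ell\mu\to_{\Rin}r\mu$.
\end{rem}

\begin{defi}[Attaching a configuration]
To \emph{attach} a configuration $c$ to a name $q$, we first normalise it. As long as it is not a state, we replace a subconfiguration $f(s_1,\dots,s_n)$, where the $s_k$ are states, by a state $s$. Either $f(s_1,\dots,s_n)\mv s$ is already a transition, or $s$ has a fresh name and this transition is added, the second component of $s$ being fixed by consistency. When $c$ has become a state $\pr{q'}{p'}$, we add $\pr{q'}{p'}\mvR\pr q{p'}$.

A critical pair $(\ell\to r,\sigma,\pr qp)$ is \emph{completed} by attaching $r\sigma$ to $q$.
\end{defi}

\noindent
Fresh names are never states of $\Ainit$. In~\cite{GS17}, transitions are reused whenever possible, except at the root. We do the same in examples, but no proof depends on this choice.

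\begin{defi}[Supplementary operation]
A \emph{supplementary operation} adds a consistent transition $c\mv s$ such that the states in $c$ belong to $\A$, and $\Pi_1(c)\mv\Pi_1(s)$ is already a transition of $\Pi_1(\A)$, with the same color if any.
\end{defi}

\subsection{Equational simplification}

\begin{defi}[Applying an equation]
Let $u=u'$ be in $E$ and let $\theta$ map its variables to states, with $u\theta\mvs_\A\pr{q_1}p$ and $u'\theta\mvs_\A\pr{q_2}p$. \emph{Applying} the equation adds $\cE$-transitions in both directions between $\pr{q_1}p$ and $\pr{q_2}p$. The application is \emph{$\cR$-free} if both paths can be taken in $\A^\circ$.
\end{defi}

\noindent
Every operation above adds only consistent transitions whose left-hand sides use existing states. So, starting from $\A_0$, all states remain accessible and \eqref{cons} always holds.

\subsection{The published procedure and a counterexample}

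A step of the \emph{published procedure} completes all critical pairs of $\A_i$ and then applies equations as long as possible, which gives $\A_{i+1}$. It also performs certain supplementary operations~\cite[Definitions~3.9 and~3.13]{GS17}. In particular, once $\pr q{p'}$ appears, the transitions that completion has built above $\pr q\pred$ are copied, recursively, above $\pr q{p'}$.

\begin{exa}[Both inclusions fail]\label{ex:counter}
Let $E=\emptyset$ and
\[R=\{\,d\to f(h(a)),\quad a\to0,\quad a\to1,\quad f(x)\to g(x,x)\,\}.\]
A term is irreducible exactly when it contains none of $d,a,f$, so we take $\N$ with two states, $p$ and $\pred$. Let $\Ainit$ have the single transition $d\mv q_0$, with $q_0$ final. Then $\A_0$ separates the classes of $E$, and the innermost reachable terms are
\[d,\quad f(h(a)),\quad f(h(0)),\quad f(h(1)),\quad g(h(0),h(0)),\quad g(h(1),h(1)).\]
The first step adds
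\[a\mv\pr{q_1}\pred,\qquad h(\pr{q_1}\pred)\mv\pr{q_2}\pred,\qquad
f(\pr{q_2}\pred)\mv\pr{q_3}\pred\mvR\pr{q_0}\pred.\]
The second step completes the two critical pairs for $a$, giving
\[0\mv\pr{q_4}p\mvR\pr{q_1}p,\qquad 1\mv\pr{q_5}p\mvR\pr{q_1}p,\]
and adds the supplementary transitions
\[h(\pr{q_1}p)\mv\pr{q_2}p,\qquad f(\pr{q_2}p)\mv\pr{q_3}\pred.\]
Now the last rule, the substitution $x\mapsto\pr{q_2}p$ and the state $\pr{q_0}\pred$ form a critical pair. So the third step adds, among other transitions,
\[g(\pr{q_2}p,\pr{q_2}p)\mv\pr{q_6}p\mvR\pr{q_0}p.\]
The state $\pr{q_2}p$ recognises $h(0)$ and $h(1)$. Hence both $\A_3$ and $\Pi_1(\A_3)$ accept $g(h(0),h(1))$, contradicting \eqref{p1} and~\eqref{p2}.

The projection also accepts $g(h(a),h(a))$, and this happens for every choice of $\N$. If we delete $a\to1$ and use $f(x)\to g(x)$, the same computation puts $g(h(a))$ in $\Lg(\Pi_1(\A_3))$. Thus \eqref{p1} fails even for linear orthogonal systems.
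\end{exa}

\noindent
The example contradicts two steps of the published proof. Lemma~5.4 of~\cite{GS17} treats each term recognised into $r\sigma$ as an instance of $r$. The proof of Theorem~5.10 applies to $\A_i$ an identity (Lemma~3.1 there) established only for product automata. Equations raise a separate difficulty.

\begin{exa}[Applications that are not $\cR$-free]
Let $R=\{a\to0,\ b\to0\}$ and $E=\{0=0\}$. Let $\Ainit$ have transitions $a\mv q_a$ and $b\mv q_b$, with only $q_a$ final. After the critical pairs are completed, $0$ reaches $\pr{q_a}{\N(0)}$ and $\pr{q_b}{\N(0)}$ through $\cR$-transitions. Applying the equation to these states puts the unreachable term $b$ in $\Lg(\Pi_1(\A_1))$.
\end{exa}

\subsection{The amended procedure}

In Example~\ref{ex:counter}, the name $q_2$ was created for the reducible term $h(a)$, and normal forms reach it only through $\cR$-transitions. We forbid the substitution of such states and provide others in their place.

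\begin{defi}[Value state, value pair, copy pair]
A state $\pr qp$ is a \emph{value state} if $p\neq\pred$ and $\Lg(\A^\circ,\pr qp)\neq\emptyset$. A \emph{value pair} is a critical pair in which every $x\sigma$ is a value state.

A \emph{copy pair} $(c,\pr qp)$ consists of a configuration $c=f(v_1,\dots,v_n)$, where the $v_k$ are value states, and a state with $p\neq\pred$, such that
\begin{enumerate}
\item $c\mvs_\A\pr qp$;
\item $c\mvs_\A v\mvs_\A\pr qp$ holds for no value state $v$.
\end{enumerate}
It is \emph{completed} by attaching $c$ to $q$.
\end{defi}

\noindent
Value states are found by an accessibility test in $\A^\circ$. Completing a pair of either kind makes its condition~2 false from then on.

\begin{defi}[Amended step]
To obtain $\A_{i+1}$, complete all value pairs and all copy pairs of $\A_i$. Then perform $\cR$-free applications of equations and supplementary operations until none of them adds a transition. We call $\A_i$ a \emph{fixpoint} if $\A_{i+1}=\A_i$.
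\end{defi}

\noindent
The second phase stops because it creates no names. Its two requirements are already implicit in the proofs of~\cite{GS17}: Theorem~5.8 there treats applications as $\cR$-free, and Theorem~4.6 relies on the conclusion of Lemma~\ref{lem:lift} below. The substantial change is in the first phase.

\begin{exa}
In Example~\ref{ex:counter}, $\pr{q_2}p$ is not a value state. The third step now completes two copy pairs and adds
\[h(\pr{q_4}p)\mv v_0\mvR\pr{q_2}p,\qquad h(\pr{q_5}p)\mv v_1\mvR\pr{q_2}p.\]
The fourth step attaches $g(v_0,v_0)$ and $g(v_1,v_1)$ to $q_3$ and to $q_0$. The result is a fixpoint whose projection accepts exactly the six reachable terms.
\end{exa}

\section{Correctness}\label{sec:correct}

We check that the amendment loses no reachable term. A fixpoint has no value pair and no copy pair, and it is closed under supplementary operations. The last two properties give one lemma each.

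\begin{lem}[Lifting]\label{lem:lift}
If $\A$ is a fixpoint and $t\in\Lg(\Pi_1(\A),q)$, then $t\mvs_\A\pr q{\N(t)}$.
\end{lem}
\begin{proof}
Let $c$ be a configuration of $\A$. A transition of $\Pi_1(\A)$ that applies to $\Pi_1(c)$ has a consistent counterpart that applies to $c$ at the same position, because $\N$ is complete. This counterpart is in $\A$, by closure under supplementary operations. So the path from $t$ to $q$ lifts step by step, and \eqref{cons} gives the second component.
\end{proof}

\begin{lem}[Normal forms pass through value states]\label{lem:value}
If $\A$ is a fixpoint and $t\in\Lg(\A,s)$ is irreducible, then $t\mvs_\A v\mvs_\A s$ for some value state $v$.
\end{lem}
\begin{proof}
Write $t=f(t_1,\dots,t_n)$, with $t_k\mvs s_k$ and $f(s_1,\dots,s_n)\mvs s$. Induction on $t$ gives value states $v_k$ with $t_k\mvs v_k\mvs s_k$. Then $t\mvs f(v_1,\dots,v_n)\mvs s$. The second component of $s$ is not $\pred$, and $(f(v_1,\dots,v_n),s)$ is not a copy pair, so $v$ exists.
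\end{proof}

\begin{thm}[Correctness]\label{thm:correct}
If the amended procedure reaches a fixpoint $\A$, then
\[\Lg(\Pi_1(\A))\supseteq\Rin^*(\Lg(\Ainit))\qquad\text{and}\qquad\Lg(\A)\supseteq\Rin^!(\Lg(\Ainit)).\]
\end{thm}
\begin{proof}
The language $\Lg(\Pi_1(\A))$ contains $\Lg(\Ainit)$. For the first inclusion, it thus suffices to show that $\ell\mu\in\Lg(\Pi_1(\A),q)$ implies $r\mu\in\Lg(\Pi_1(\A),q)$, whenever $\ell\to r$ is a rule and the strict subterms of $\ell\mu$ are irreducible.

By Lemma~\ref{lem:lift}, $\ell\mu\mvs_\A\pr q\pred$. As $\ell$ is linear, this path gives a map $\tau$ from variables to states with $x\mu\mvs x\tau$ and $\ell\tau\mvs\pr q\pred$. Lemma~\ref{lem:value} gives value states $x\sigma$ with $x\mu\mvs x\sigma\mvs x\tau$. The triple $(\ell\to r,\sigma,\pr q\pred)$ satisfies condition~1 of Definition~\ref{def:cp}, by~\eqref{cons} and the irreducibility of the arguments of $\ell\mu$. It is not a value pair, so $r\mu\mvs r\sigma\mvs\pr q{p'}$ for some $p'$. Projecting this path proves the claim. The second inclusion follows from the first by Lemma~\ref{lem:lift}.
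\end{proof}

\section{Precision theorem}\label{sec:precision}

Let $\succeq$ be a preorder on $T(\Sigma)$ that is closed under contexts and contains $\equiv_E$. For the main theorem, $\succeq$ is $\Rightarrow$. Other choices will serve in Section~\ref{sec:original}.

\begin{defi}[Witness map]
Let $w$ map the names of $\A$ to ground terms. For a configuration $c$ of $\A$ or of $\Pi_1(\A)$, let $w(c)$ be the ground term obtained by replacing each state $\pr qp$ or $q$ by $w(q)$. We call $w$ a \emph{witness map} if every transition $c\mv s$ of $\A$ satisfies
\[w(s)\succeq w(c)\ \text{ if its color is }\cR,\qquad w(s)\equiv_E w(c)\ \text{ otherwise.}\]
\end{defi}

\noindent
Note that $w(t)=t$ for ground $t$. Both relations are preorders closed under contexts, so a witness map satisfies
\begin{align}
c\mvs c'\text{ in }\A\text{ or in }\Pi_1(\A)&\quad\text{implies}\quad w(c')\succeq w(c),\label{w1}\\
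c\mvs c'\text{ in }\A^\circ&\quad\text{implies}\quad w(c')\equiv_E w(c).\label{w2}
\end{align}

\begin{lem}[Construction of witnesses]\label{lem:w}
If $\A_0$ separates the classes of $E$, any choice of terms $w(q)\in\Lg(\Ainit,q)$ is a witness map for $\A_0$. Moreover, a witness map $w$ for an automaton $\A$ extends to one for the result of
\begin{enumerate}
\item a supplementary operation,
\item an $\cR$-free application of an equation, or
\item attaching $c$ to $q$, provided that $w(q)\succeq w(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a transition $f(q_1,\dots,q_n)\mv q$ of $\Pi_1(\A_0)$, the terms $f(w(q_1),\dots,w(q_n))$ and $w(q)$ both lie in $\Lg(\Ainit,q)$, so they are $E$-equivalent. For the three operations, only the new transitions need checking.

(1) The condition on a transition depends only on its projection and its color, and these are not new.

(2) By~\eqref{w2}, $w(q_1)\equiv_E w(u\theta)$ and $w(q_2)\equiv_E w(u'\theta)$. Also $w(u\theta)\equiv_E w(u'\theta)$, since this is the instance $x\mapsto w(x\theta)$ of the equation $u=u'$.

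(3) When normalisation adds $f(s_1,\dots,s_n)\mv s$, give the fresh name of $s$ the witness $f(w(s_1),\dots,w(s_n))$. The new transition then satisfies the condition. Normalisation leads from $c$ to a state $s'$ without $\cR$-transitions, so $w(q)\succeq w(c)\equiv_E w(s')$. This is the condition on the final $\cR$-transition.
\end{proof}

\begin{thm}[Precision]\label{thm:precision}
Let $R$ be a left-linear TRS and $E$ a set of equations, and suppose that $\A_0$ separates the classes of $E$. After any number $i$ of amended steps,
\[\Lg(\Pi_1(\A_i))\subseteq(\Rin/E)^*(\Lg(\Ainit))\qquad\text{and}\qquad
\Lg(\A_i)\subseteq(\Rin/E)^!(\Lg(\Ainit)).\]
\end{thm}
\begin{proof}
Take $\Rightarrow$ for $\succeq$, and choose $w(q)\in\Lg(\Ainit,q)$ for each name $q$ of $\A_0$. By Lemma~\ref{lem:w}, $w$ extends to a witness map for $\A_i$, provided that $w(q)\Rightarrow w(c)$ each time some $c$ is attached to some $q$ in the current automaton $\A$.

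For a copy pair, $c\mvs_\A\pr qp$, and \eqref{w1} applies. For a value pair $(\ell\to r,\sigma,\pr qp)$, choose $x\mu\in\Lg(\A^\circ,x\sigma)$ for each variable $x$ of $\ell$. Then $x\mu\equiv_E w(x\sigma)$ by~\eqref{w2}. With Remark~\ref{rem:inner} and~\eqref{w1}, this gives
\[w(q)\ \Rightarrow\ \ell\mu\ \to_{\Rin}\ r\mu\ \equiv_E\ w(r\sigma).\]

Now let $t\in\Lg(\Pi_1(\A_i),q)$ with $q\in Q_F$. Then $q$ is a name of $\A_0$, so $w(q)\in\Lg(\Ainit)$, and $w(q)\Rightarrow t$ by~\eqref{w1}. This is the first inclusion. A term of $\Lg(\A_i)$ belongs to $\Lg(\Pi_1(\A_i))$ and is irreducible by~\eqref{cons}, which gives the second.
\end{proof}

\section{Precision of the published procedure}\label{sec:original}

The proof above does not depend on the order of the operations, nor on which supplementary operations are performed. It therefore covers every run of the published procedure that happens to complete only value pairs and to make only $\cR$-free applications. Varying $\succeq$ gives three further results.

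\begin{prop}\label{prop:original}
Suppose that $\A_0$ separates the classes of $E$, and let $\A_i$ be produced by the published procedure.
\begin{enumerate}
\item If $E$ contains $\ell=r$ for each rule $\ell\to r$, then \eqref{p1} and~\eqref{p2} hold.
\item If all applications of equations are $\cR$-free, then $\Lg(\Pi_1(\A_i))\subseteq(R/E)^*(\Lg(\Ainit))$.
\item If $E=\emptyset$ and each ground term has at most one innermost reachable normal form, for instance if $R$ is confluent, then \eqref{p2} holds.
\end{enumerate}
\end{prop}
\begin{proof}
As before, we build a witness map with Lemma~\ref{lem:w} and conclude by~\eqref{w1} and~\eqref{cons}. We have to check $w(q)\succeq w(r\sigma)$ for each critical pair $(\ell\to r,\sigma,\pr qp)$.

For (1) and (2), let $\succeq$ be the reflexive and transitive closure of ${\to_R}\cup{\equiv_E}$. Then $w(q)\succeq w(\ell\sigma)\to_R w(r\sigma)$, which proves~(2). In case~(1), the relations $\succeq$, $\Rightarrow$ and $\equiv_E$ coincide. So \eqref{w2} holds for all paths of $\A$, and Lemma~\ref{lem:w}(2) holds for all applications.

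For (3), write $\NF(u)=\Rin^!(\{u\})$ and let $u\succeq u'$ mean $\NF(u)\supseteq\NF(u')$. This preorder contains $\to_{\Rin}$. An innermost derivation to a normal form normalises all arguments, and does so before any step at the root. Hence
\[\NF(f(u_1,\dots,u_n))=\bigcup_{t_1\in\NF(u_1),\,\dots,\,t_n\in\NF(u_n)}\NF(f(t_1,\dots,t_n)),\]
so $\succeq$ is closed under contexts. Given a critical pair, choose $x\mu\in\Lg(\A,x\sigma)$ for each $x$. This term is irreducible by Remark~\ref{rem:inner}, so it lies in $\NF(w(x\sigma))$ by~\eqref{w1}. Uniqueness gives $\NF(w(x\sigma))=\{x\mu\}$, whence $x\mu\succeq w(x\sigma)$. Therefore $w(q)\succeq\ell\mu\succeq r\mu\succeq w(r\sigma)$. Finally, for irreducible $t$, the relation $w(q)\succeq t$ says that $t$ is innermost reachable from $w(q)$.
\end{proof}

\noindent
The equations inferred in~\cite[Section~7]{GS17} satisfy the hypothesis of case~(1). For them, however, the bound only expresses $E$-equivalence to an input, and so does not depend on the strategy.

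\section{Choosing sets of equations}\label{sec:equations}

With the rules $a\to0$, $a\to h(a)$ and $f(x)\to g(x,x)$, the innermost results of $f(a)$ form the non-regular set $\{g(h^n(0),h^n(0))\mid n\geq0\}$. No correct and precise procedure can stop on this input when $E=\emptyset$. We show that equations can always make the amended procedure stop. The criterion adapts the reflexive and contracting equations of Genet~\cite{Gen14}. It contracts only normal forms and does not need the equations $\ell=r$.

\begin{prop}[Termination]
Suppose that $E$ contains $f(x_1,\dots,x_n)=f(x_1,\dots,x_n)$ for each $f\in\Sigma$. Suppose also that every irreducible ground term outside a finite set $V$ has a subterm $u\mu$ such that $u=u'$ is in $E$, $u$ is linear, $u'$ is a strict subterm of $u$, and $\N(u\mu)=\N(u'\mu)$. Then the amended procedure reaches a fixpoint.
\end{prop}
\begin{proof}
For $j\geq1$, write $s\sim s'$ if a possibly empty chain of $\cE$-transitions joins $s$ to $s'$ in $\A_j$. By closure under supplementary operations, $\sim$ is symmetric, and $\pr qp\sim\pr{q'}p$ implies $\pr q{p'}\sim\pr{q'}{p'}$ for every state $\pr q{p'}$. We use two facts about $\A_j^\circ$.

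(a) \emph{If $t$ reaches $s$ and $s'$, then $s\sim s'$.} Let the two paths pass through $f(s_1,\dots,s_n)$ and $f(s'_1,\dots,s'_n)$. By induction on $t$, $s_k\sim s'_k$. So $f(s_1,\dots,s_n)$ reaches both $s$ and $s'$, and the equation for $f$ has joined them.

(b) \emph{Every value state $v$ is reached by a term of $V$.} Let $t$ be a smallest term reaching $v$. If $t\notin V$, write $t=C[u\mu]$ as in the hypothesis. By linearity of $u$, the path gives $\theta$, $s$ and $s'$ with $u\mu\mvs u\theta\mvs s$, $u'\mu\mvs u'\theta\mvs s'$ and $C[s]\mvs v$. The second components of $s$ and $s'$ agree, so $s\sim s'$. Then the smaller term $C[u'\mu]$ reaches $v$, a contradiction.

Let $W$ be the finite set of subterms of the terms $r\mu$ and $f(t_1,\dots,t_n)$, where $r$ is a right-hand side of $R$, $f\in\Sigma$, and all $x\mu$ and $t_k$ lie in $V$. By~(b), each state created by normalisation after the first step is reached by a term of $W$ without $\cR$-transitions. Choose $i\geq1$ such that every term of $W$ that reaches a state in some $\A_j^\circ$ already does so in $\A_i^\circ$. Let $S$ be the finite set of pairs $\pr qp$ with $q$ a name of $\A_i$. By~(a), for $j\geq i$, every state of $\A_j$ is $\sim$-equivalent to a state in $S$.

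Replacing the states of a value pair or copy pair by equivalent states gives another such pair, and the step that completes the former removes both for good. So each step after $i$ that completes a pair removes one of the finitely many pairs with states in $S$. Hence some $\A_j$ has no pair left, and it is a fixpoint.
\end{proof}

\noindent
A finite set $E$ of this kind exists for every $R$. Take the equations for the symbols, and all ground equations $u=u'$ where $u$ is irreducible of height at most $|P|$ and $u'$ is a strict subterm of $u$ with $\N(u')=\N(u)$. Here constants have height $0$. A term of height $|P|$ contains $|P|+1$ nested subterms, two of which reach the same state of $\N$. So the terms of smaller height can serve as $V$.

\section{Related work}

The pair automata, the operations on them, and the statements of Theorems~\ref{thm:correct} and~\ref{thm:precision} are due to Genet and Salmon~\cite{GS15,GS17}. They build on the equational completion of Genet and Rusu~\cite{GR10}, which has the bound $(R/E)^*$ for rewriting without a strategy. Proposition~\ref{prop:original}(2) is the analogue of that bound. In that line of work, equations are already matched without the transitions that record rewrite steps; see~\cite{Gen14}. We know of no earlier correction or alternative proof of the innermost precision theorem. Our counterexamples concern the definitions of~\cite{GS17}, and we make no claim about their implementation in Timbuk.

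The closest precursor of witness maps is the work of Boyer and Genet~\cite{BG10}. Without equations or strategies, and for finite initial languages, they associate a canonical term with each state and show that epsilon-transitions correspond to rewriting between these terms. They deduce this from an invariant on languages. We take the statement about transitions as the invariant, modulo $E$ and on names only. The underlying principle, that an inequality valid for each rule of a monotone interpretation is valid for each derivation, is standard in rewriting~\cite{BN98}.

Innermost descendants have been computed exactly for restricted classes of systems by R\'ety and Vuotto~\cite{RV02}, by Gasc\'on, Godoy and Jacquemard~\cite{GGJ08}, and by Kojima et al.~\cite{K09}. In~\cite{GGJ08}, shallow systems that may duplicate variables are handled by automata with constraints between brothers. The duplicated choice in Example~\ref{ex:counter} is the familiar example that distinguishes call-time choice from run-time choice in nondeterministic programs; see~\cite{Hus93}.

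\section{Conclusion}

The precision theorem fails for the published innermost completion, because a state substituted for a variable may stand for an unevaluated term. Once substitutions are restricted to value states and equations are matched without $\cR$-transitions, the theorem holds with its original hypotheses and conclusions. The strategy enters its proof at a single point, the chain $w(q)\Rightarrow\ell\mu\to_{\Rin}r\mu\equiv_E w(r\sigma)$. Copy pairs and exhaustive supplementary operations ensure that no reachable term is lost.

\section{Perspectives}

We have not implemented the amended procedure. Copy pairs create additional states, and they can cause divergence where the published procedure stops, so it would be useful to complete only those that some critical pair needs. We have also not treated the leftmost and rightmost variants of~\cite[Section~8]{GS17}. Their rewrite relations are not closed under contexts, so witness maps do not apply to them directly.

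\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{BG10}
B.~Boyer and T.~Genet.
Verifying temporal regular properties of abstractions of term rewriting systems.
arXiv:1003.4803, 2010.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, C.~L\"oding, S.~Tison, and M.~Tommasi.
\emph{Tree Automata Techniques and Applications}, 2008.

\bibitem{CR87}
H.~Comon and J.-L.~R\'emy.
How to characterize the language of ground normal forms.
Technical Report 676, INRIA-Lorraine, 1987.

\bibitem{GGJ08}
A.~Gasc\'on, G.~Godoy, and F.~Jacquemard.
Closure of tree automata languages under innermost rewriting.
In \emph{WRS'08}, ENTCS 237, pages 23--38.

\bibitem{Gen14}
T.~Genet.
Towards static analysis of functional programs using tree automata completion.
In \emph{WRLA'14}, LNCS 8663, 2014. arXiv:1410.2901.

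\bibitem{GR10}
T.~Genet and V.~Rusu.
Equational approximations for tree automata completion.
\emph{Journal of Symbolic Computation}, 45:574--597, 2010.

\bibitem{GS15}
T.~Genet and Y.~Salmon.
Reachability analysis of innermost rewriting.
In \emph{RTA'15}, LIPIcs 36, pages 177--193, 2015.

\bibitem{GS17}
T.~Genet and Y.~Salmon.
Reachability analysis of innermost rewriting.
\emph{Logical Methods in Computer Science}, 13(1:12):1--35, 2017. arXiv:1610.05156.

\bibitem{Hus93}
H.~Hussmann.
\emph{Nondeterminism in Algebraic Specifications and Algebraic Programs}.
Birkh\"auser, 1993.

\bibitem{K09}
Y.~Kojima, M.~Sakai, N.~Nishida, K.~Kusakari, and T.~Sakabe.
Context-sensitive innermost reachability is decidable for linear right-shallow term rewriting systems.
\emph{IPSJ Transactions on Programming}, 2(3):20--32, 2009.

\bibitem{RV02}
P.~R\'ety and J.~Vuotto.
Regular sets of descendants by some rewrite strategies.
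In \emph{RTA'02}, LNCS 2378, 2002.

\end{thebibliography}

\end{document}
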